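\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{tm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[lem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}} \newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}} \newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}} \newcommand{\MM}{\mathcal{M}}
\newcommand{\GL}{\mathrm{GL}} \newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}} \newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\sym}{\mathrm{Sym}} \newcommand{\diag}{\mathrm{diag}}
\newcommand{\C}{\mathrm{C}} \newcommand{\D}{\mathrm{D}}
\newcommand{\Sy}{\mathrm{S}} \newcommand{\A}{\mathrm{A}}
\newcommand{\M}{\mathrm{M}} \newcommand{\LL}{\mathrm{L}}
\newcommand{\Fr}{\mathrm{F}_{21}} \newcommand{\QD}{\mathrm{QD}_{16}}
\newcommand{\Hol}{\mathrm{Hol}(5)}
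\newcommand{\G}{\Gamma} \newcommand{\w}{\omega} \newcommand{\z}{\zeta}

\begin{document}
\title{Cubic fourfolds with automorphisms in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the automorphism groups of smooth cubic fourfolds, with their actions, in every characteristic $p\geq5$. Each such fourfold lifts to characteristic zero with its whole automorphism group. Of the 156 complex families, exactly 147, 148, 155 and 156 occur for $p=5$, $7$, $11$ and $p\geq13$. In particular, we determine the irreducible components of the moduli space of cubic fourfolds with a symplectic action of any finite group in terms of the complex ones. For $p=2,3$ we show that the lifting theorem is false, and we classify the actions of order prime to $p$.
\end{abstract}
\maketitle

\section{Introduction}
Laza and Zheng \cite{LZ22} showed that the group $\Aut^s(X)$ of symplectic automorphisms of a smooth complex cubic fourfold $X$ is one of 34 groups. Koike \cite{Ko25} found the projective actions of these groups $G$, and counted the components of the moduli space of cubic fourfolds with $G\subset\Aut^s(X)$. With the corrigendum \cite{Ko26}, his list has 48 families.

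For full automorphism groups, Yang, Yu and Zhu \cite{YYZ24} found the 15 maximal groups. Recently Fu, Wang and Zheng \cite{FWZ26} completed the classification: there are 156 families, and 21 maximal actions. All these results concern characteristic zero. In positive characteristic, Dolgachev and Duncan \cite{DD19} classified the automorphism groups of cubic surfaces and decided which actions lift. Dolgachev and Keum \cite{DK09} studied symplectic groups of K3 surfaces, and Pan \cite{Pa15} used liftings of automorphisms to study their action on the cohomology of cubics. We know of no classification for cubic fourfolds in any positive characteristic.

In this paper, we give the classification over an algebraically closed field $k$ of characteristic $p\geq5$, with no assumption on the order of the group. There are three steps.
\\ \\
(1) \ Show that the representation on $k^6$ is always a $p$-permutation module, so that it lifts to characteristic zero with all its invariants.
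\\
(2) \ Show that every complex action of order prime to $p$ still has a \emph{smooth} invariant cubic modulo $p$.
\\
(3) \ Decide which actions of order divisible by $p$ occur.
\\ \\
Step (2) is the longest. It is not formal, and it fails for $p=3$. Let $\MM_k(G)$ be the locus, in the moduli space of smooth cubic fourfolds over $k$, where $\Aut^s(X)$ contains a copy of $G$. Our first theorem extends Koike's theorem.

\begin{tm}\label{TM1}
Let $p\geq5$, and let $G$ be any finite group. The space $\MM_k(G)$ is empty if $p\geq7$ and $p$ divides $|G|$, or if $p=5$ and $G$ contains $\Hol$ or $\C_{15}$. In all other cases, there is a dimension-preserving bijection between the irreducible components of $\MM_k(G)$ and those of $\MM_\CC(G)$. The groups $\Aut^s(X)$ over $k$ are exactly Laza and Zheng's groups other than
\[
\Hol,\ \Sy_5,\ \A_{3,5},\ \M_{10},\ \A_7\ \ (p=5),\qquad
\Fr,\ \LL_2(7),\ \A_7\ \ (p=7),\qquad \LL_2(11)\ \ (p=11).
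\]
\end{tm}

The same method applies to full automorphism groups.

\begin{tm}\label{TM2}
Let $p\geq5$.
\\
{\rm (1)} Every smooth cubic fourfold $X$ over $k$ lifts to the Witt ring $W(k)$ together with $\Aut(X)$. The geometric generic fibre has the same groups $\Aut$ and $\Aut^s$ as $X$.
\\
{\rm (2)} Lifting identifies the families over $k$ with a subset of the $156$ complex families, and preserves groups, dimensions and inclusions.
\\
{\rm (3)} Let $Y$ be a general member of a complex family. For $p\geq7$, the family occurs over $k$ if and only if $p\nmid|\Aut(Y)|$. For $p=5$, it occurs if and only if $\Aut(Y)$ has no element of order $10$ and $\Aut^s(Y)$ does not contain $\Hol$. The numbers of families are as follows.
\[
\begin{array}{c|cccc}
p&5&7&11&\geq13\\ \hline
\text{symplectic families}&40&44&47&48\\
\text{all families}&147&148&155&156
\end{array}
\]
\end{tm}

In the last section, we show that the bound $p\geq5$ is optimal, and we settle the tame case for the two remaining primes.

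\begin{tm}\label{TM3}
Let $p=2$ or $3$.
\\
{\rm (1)} There is a smooth cubic fourfold over $k$ whose automorphism group acts faithfully on no smooth complex cubic fourfold. There is also a group $G$ with $\dim\MM_k(G)>\dim\MM_\CC(G)$.
\\
{\rm (2)} Consider the conjugacy classes of finite subgroups of $\GL_6$ which have order prime to $p$ and fix a smooth cubic form. Reduction modulo $p$ is a bijection from these classes over $\CC$ to these classes over $k$, except that for $p=3$ the groups of order divisible by $11$ are lost.
\end{tm}

We do not classify the actions of order divisible by $p$ for $p=2,3$. Steps (2) and (3) use the computer-assisted complex classification of \cite{FWZ26}, in the form of Theorem \ref{TM-FWZ}. Step (1) is independent of it. Our own calculations are done by hand. Characters and subgroups of small almost simple groups are taken from \cite{Atlas}.
\\ \\
{\bf Notations.}
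Groups are named as in \cite{Ko25}. Thus $\D_m$ has order $m$, $\Hol=5:4$, $\Fr=7:3$ and $\A_{m,n}=(\Sy_m\times\Sy_n)\cap\A_{m+n}$. We also use the following.
\begin{itemize}
\item $\z_n$ is a primitive $n$-th root of unity, $\w=\z_3$ and $\mu_n=\langle\z_n\rangle$.
\item $T_n=x_1^2x_2+\dots+x_{n-1}^2x_n+x_n^3$ and $K_n=x_1^2x_2+\dots+x_{n-1}^2x_n+x_n^2x_1$.
\item $F\oplus F'$ is a sum of forms in disjoint variables, and $F^{\oplus n}$ is an iterated sum. The Fermat cubic is $T_1^{\oplus6}$.
\item $W=W(k)$, and $\Omega$ is an algebraic closure of its fraction field. We fix embeddings of $\overline\QQ$ into $\Omega$ and $\CC$.
\end{itemize}
Until section \ref{S-23} we assume $p\geq5$, unless otherwise stated.

\section{Liftings of finite groups and invariant cubics}
\subsection{Admissible groups}
A form is \emph{smooth} if it has no non-trivial zero in common with all its partial derivatives. Let $F$ be a smooth cubic form in six variables over an algebraically closed field, and let $X_F$ be its zero locus. The stabilizer $\Aut(F)\subset\GL_6$ is finite, and $\Aut(X_F)=\Aut(F)/\mu_3$ (\cite{MM64}). We call an element \emph{symplectic} if its determinant is $1$, and put $\Aut^s(X_F)=(\Aut(F)\cap\SL_6)/\mu_3$. Over $\CC$ this is the usual group.

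\begin{Def}
A finite group $\G\subset\GL_6$ is \emph{admissible} if the space $V_3(\G)$ of invariant cubic forms contains a smooth form. It is \emph{saturated} if $\G=\Aut(F)$ for some smooth $F$. We write $Z(\G)$ for the image of the smooth part of $V_3(\G)$ in the moduli space. The \emph{families} are the $Z(\G)$ with $\G$ saturated.
\end{Def}

The set $Z(\G)$ is irreducible. The forms in $V_3(\G)$ over a point of $Z(\G)$ make up finitely many orbits of the centralizer $\C(\G)\subset\GL_6$, with finite stabilizers. Hence
\begin{equation}\label{eq-dim}
\dim Z(\G)=\dim V_3(\G)-\dim\C(\G).
\end{equation}
Representations in characteristic zero are defined over $\overline\QQ$, so we identify the classes of admissible groups over $\Omega$ and over $\CC$. They are finite in number, since their orders are bounded. We use the following fact (\cite{KS99}, \S\S11.7--11.8).

\begin{lem}\label{LM-sp}
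Let $F$ be a cubic form in six variables over a complete discrete valuation ring $R$, with smooth reduction. Its automorphism scheme is finite over $R$, and is unramified if $3\in R^\times$. Thus, after a finite extension of $R$, the group of the geometric generic fibre lies in $\GL_6(R)$. If $3\in R^\times$, it injects into the group of the special fibre.
\end{lem}

\subsection{Automorphisms of order $p$}
Let $F$ be a smooth cubic form on $V=k^6$. Write $F(x)=\Phi(x,x,x)$ with $\Phi$ symmetric and trilinear. Smoothness means that $\Phi(e,e,\cdot)\neq0$ for every $e\neq0$.

\begin{lem}\label{LM-jordan}
If $\Aut(F)$ contains a unipotent element $g\neq1$, then $p=5$ and $g$ has Jordan type $(5,1)$. In other words, $g$ is conjugate to a cyclic permutation of five coordinates.
\end{lem}
\begin{proof}
Put $\delta=g-1$, and let $m\geq2$ be the size of the largest Jordan block. Choose $v$ with $e=\delta^{m-1}v\neq0$, and put $u=\delta^{m-2}v$. The operator $\Delta=g\otimes g-1=\delta\otimes1+g\otimes\delta$ satisfies
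\[
\Phi(\Delta(x\otimes y),z)=\Phi(x,y,(g^{-1}-1)z).
\]
Hence $\Phi(\Delta^m(v\otimes u),\cdot)=0$. Since $\delta^mv=\delta^2u=0$, the binomial formula gives $\Delta^m(v\otimes u)=m\,e\otimes e$. Therefore $p$ divides $m$. As $m\leq6$, we get $m=p=5$.
\end{proof}

Let $N_0=\mu_3^2\times\Hol\subset\GL_6$ be the following group. The factor $\Hol$ permutes the first five coordinates as the affine group of $\FF_5$, and $(\lambda,\nu)\in\mu_3^2$ acts as $\diag(\lambda,\dots,\lambda,\nu)$.

\begin{lem}\label{LM-normalizer}
Let $p=5$, and let $\G\subset\Aut(F)$ contain an element $g$ of order $5$. Then $P=\langle g\rangle$ is a Sylow subgroup of $\G$, and its normalizer $N$ is conjugate in $\GL_6(k)$ to a subgroup of $N_0$.
\end{lem}
\begin{proof}
In coordinates permuted by $g$, we can lift $F$ to a $g$-invariant form over $W$. On the generic fibre $g$ has 7 fixed points: four isolated fixed points of $\PP^5$, and three points on the fixed line. So $g$ has trace $7$ on the 27-dimensional space $\mathrm H^*(X_F,\QQ_2)$. By Lemma \ref{LM-jordan}, this holds for every non-trivial $5$-element. The invariants of a subgroup of order 25 would have dimension $(27+24\cdot7)/25\notin\ZZ$. Hence $P$ is a Sylow subgroup.

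Write $N=P:H$ with $5\nmid|H|$. Choose an $H$-eigenvector $v$ outside the hyperplane $\ker\delta^4$, where $\delta=g-1$. Put $e=\delta^4v=\sum g^iv$, and choose an $H$-eigenvector $w$ with $V^g=ke\oplus kw$. Let $\lambda$ and $\nu$ be the characters of $v$ and $w$. In the basis $v,gv,\dots,g^4v,w$ we have $hg^iv=\lambda(h)g^{ai}v$ if $hgh^{-1}=g^a$. It remains to show $\lambda^3=\nu^3=1$.

For $z,z'\in V^g$ we have $\Phi(e,z,z')=5\Phi(v,z,z')=0$. By smoothness, the quadratic forms $\Phi(z,z,v)$ and $\Phi(z,z,w)$ have no common zero $z\neq0$ in $V^g$. Taking $z=e$, we get $\Phi(e,e,v)\neq0$, and so $\lambda^3=1$. If $F(w)=0$, the second form vanishes identically on $V^g$, which is impossible. Hence $F(w)\neq0$ and $\nu^3=1$.
\end{proof}

\begin{lem}\label{LM-brauer}
A faithful representation $\G\to\GL_6(k)$ with admissible image is determined up to isomorphism by its Brauer character.
\end{lem}
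\begin{proof}
This is standard if $p\nmid|\G|$. Otherwise we use the notation of the last proof. As an $N$-module, $V$ is the sum of a projective module and the character $\nu$. For $h\in H$ we have $h^4=\diag(\lambda(h),\dots,\lambda(h),\nu(h))$, so the Brauer character determines $\nu$. The $\G$-module $V$ has exactly one non-projective indecomposable summand, namely the Green correspondent of $\nu$ (\cite{Be91}, \S3.12). The complement is projective, and a projective module is determined by its Brauer character.
\end{proof}

\subsection{Liftings}
A representation of $\G$ is a \emph{$p$-permutation module} if it has a basis permuted by a Sylow $p$-subgroup. We recall a theorem of Scott (\cite{Be91}, \S3.11; see also \cite{Br85}). Let $R$ be a complete discrete valuation ring of characteristic zero with residue field $k$. Every $p$-permutation $k\G$-module $M$ lifts to a $p$-permutation $R\G$-lattice $\tilde M$, which is unique up to isomorphism. Moreover $\tilde M^\G\otimes k=M^\G$.

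Let $\G\subset\GL_6(k)$ be admissible. By Lemmas \ref{LM-jordan} and \ref{LM-normalizer}, $V$ is a $p$-permutation module. So we obtain a \emph{lift} $\tilde\G\subset\GL_6(W)$, isomorphic to $\G$. The lattices $\sym^3\tilde V^*$ and $\mathrm{End}(\tilde V)$ are again $p$-permutation lattices. Therefore every $F\in V_3(\G)$ lifts to a $\tilde\G$-invariant form $\tilde F$, the group $\tilde\G$ is admissible, and (\ref{eq-dim}) gives
\begin{equation}\label{eq-dim2}
\dim Z(\G)=\dim Z(\tilde\G).
\end{equation}
Lifting is compatible with subgroups by uniqueness, and is injective on conjugacy classes by Lemma \ref{LM-brauer}. The determinant of $\tilde\G$ has order prime to $p$, so an element is symplectic if and only if its lift is.

\begin{Def}
A complex admissible group is \emph{good} if it is conjugate to the lift of an admissible group over $k$.
\end{Def}

Subgroups of good groups are good. Lemma \ref{LM-sp} and the uniqueness of lifts give the following criterion.

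\begin{lem}\label{LM-good}
Let $F$ be a cubic form over $W$ with smooth reduction, and let $\G\subset\GL_6(\Omega)$ fix $F$. If $p\nmid|\G|$, or more generally if a Sylow $p$-subgroup of $\G$ permutes the coordinates, then $\G$ is good.
\end{lem}

We say that a group is of \emph{Fermat type} if it is conjugate to a subgroup of $\Aut(T_1^{\oplus6})=\mu_3\wr\Sy_6$. Such groups are good for all $p\geq5$.

\subsection{Moduli spaces}
\begin{prop}\label{PR-moduli}
Let $\G\subset\GL_6(k)$ be admissible.
\\
{\rm (1)} $Z(\G)$ is closed.
\\
{\rm (2)} If $\G=\Aut(F)$, then $\tilde\G=\Aut(\tilde F)$ over $\Omega$.
\\
{\rm (3)} $\G$ is saturated if and only if $\tilde\G$ is saturated.
\\
{\rm (4)} There is a saturated $\G'\supset\G$ with $Z(\G')=Z(\G)$ and $Z(\tilde\G')=Z(\tilde\G)$.
\end{prop}
\begin{proof}
(1) By Lemma \ref{LM-sp}, a specialization of a member of $Z(\G)$ carries a faithful action of $\G$ with the same Brauer character. It lies in $Z(\G)$ by Lemma \ref{LM-brauer}. The same argument works over $\CC$.
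\\
(2) The group $\Aut(\tilde F)$ contains $\tilde\G$, and injects into $\G$ by Lemma \ref{LM-sp}.
\\
(3) Over either field, $\G$ is saturated if and only if $\dim Z(\G')<\dim Z(\G)$ for all admissible $\G'\supsetneq\G$. Indeed, if $\G=\Aut(F)$, then the closed set $Z(\G')$ misses $X_F$. If $\G$ is not saturated, then $Z(\G)$ is the union of the finitely many sets $Z(\G')$. Now one implication follows from (2), and the other from (\ref{eq-dim2}).
\\
(4) Take $\G'\supset\G$ maximal with $\dim Z(\G')=\dim Z(\G)$, and use (\ref{eq-dim2}).
\end{proof}

\subsection{Proof of Theorems \ref{TM1} and \ref{TM2}}
In the following sections we prove two propositions.

\begin{prop}\label{PR-tame}
Every complex admissible group of order prime to $p$ is good.
\end{prop}

\begin{prop}\label{PR-wild}
Let $p=5$, and let $\G\supset\mu_3$ be a complex admissible group of order divisible by $5$.
\\
{\rm (1)} If $\G$ is saturated, it is good if and only if it contains neither an element of order $10$ nor a symplectic $\Hol$.
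\\
{\rm (2)} If $\G\subset\SL_6$, it is good if and only if $\G/\mu_3$ contains neither $\Hol$ nor $\C_{15}$.
\end{prop}

For saturated $\G'$, we have $Z(\G')\subset Z(\G)$ if and only if $\G$ is conjugate to a subgroup of $\G'$. Thus Proposition \ref{PR-moduli} and (\ref{eq-dim2}) give Theorem \ref{TM2} (1) and (2). The criterion in (3) follows from Lemma \ref{LM-jordan} and the two propositions.

To count, note that complex automorphisms of order $5$, $7$ and $11$ are symplectic. The relevant numbers of complex families are as follows (\cite{Ko25}; \cite{FWZ26}, Table 1).
\[
\begin{array}{c|cccccccc}
\Aut^s(Y)&\Hol&\Sy_5&\A_{3,5}&\M_{10}&\A_7&\Fr&\LL_2(7)&\LL_2(11)\\ \hline
\text{among the }48&1&2&1&2&2&1&1&1\\
\text{among the }156&1&2&1&2&2&3&3&1
\end{array}
\]
Exactly one further family has an automorphism of order 10, namely the 2-dimensional family with group $\D_{20}$. This gives the table in Theorem \ref{TM2}.

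The space $\MM_k(G)$ is the union of the $Z(\G)$ with $\mu_3\subset\G\subset\SL_6$ and $\G/\mu_3\cong G$, and likewise over $\CC$. In the cases excluded in Theorem \ref{TM1}, no such complex $\G$ is good. In the other cases all of them are good. Then, by Proposition \ref{PR-moduli} (4), lifting matches the two finite collections of closed irreducible sets, with their dimensions and inclusions. The components are the maximal members of these collections. The list of groups follows, since lifting preserves the symplectic part of a saturated group. \hfill$\square$

\section{Maximal groups}
\subsection{The complex classification}
We use the following theorem (\cite{FWZ26}, Proposition 6.9 and Table 2; see also \cite{Fu26}, \S4, and \cite{YYZ24}).

\begin{tm}[Fu--Wang--Zheng]\label{TM-FWZ}
Every complex admissible group is conjugate to a subgroup of one of the $21$ groups $\Aut(F)$, where $F$ is a general form of one of the following shapes.
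\end{tm}
\[
\begin{array}{c|l|l}
&F&\Aut(X_F)\text{ or its order}\\ \hline
\rm(a)&T_1^{\oplus6}&3^5:\Sy_6\\
\rm(b)&K_4\oplus T_1^{\oplus2}&2160\\
\rm(c)&K_5\oplus T_1&\LL_2(11)\times3\\
\rm(d)&K_6&21:6\\
\rm(e)&z_1^3+\dots+z_7^3\ \text{ on }\ z_1+\dots+z_7=0&\Sy_7\\
\rm(f)&\text{the invariant of }3.\A_7&\A_7\\
\rm(g)&\text{two invariants of }3.\A_6&\M_{10},\ \M_{10}\\
\rm(h)&\text{two invariants of }\LL_2(7)&\PGL_2(\FF_7),\ \PGL_2(\FF_7)\\
\rm(i)&T_3^{\oplus2},\ T_3\oplus T_1^{\oplus3},\ T_4\oplus T_1^{\oplus2},\ T_5\oplus T_1,\ T_6&7776,\ 5832,\ 144,\ 48,\ 32\\
\rm(j)&S+x_5^2x_1+x_6^2x_j\quad(j=2,5,6)&32,\ 16,\ 24\\
\rm(k)&B(w)+\sum_{i=1}^3L_i(w)y_i^2+y_1y_2y_3+x^2y_1&8\\
\rm(l)&tx_0^3+\sum_{i=1}^3(x_0x_i^2+x_iq_i(y))+x_1x_2x_3&\GL_2(\FF_3)\\
\rm(m)&\sum_{i=1}^3(2u_i^3-v_i^3-6u_{i+1}u_{i+2}v_i)&\M_9:3
\end{array}
\]
Here $t$ is a parameter, $B$ and $L_i$ are cubic and linear forms in $w=(w_1,w_2)$, and
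\[
S=x_3(x_1^2+x_2^2)+x_1x_2x_4+x_3^2x_4+tx_4^3,\qquad
q=(2y_1y_2,\ \sqrt{-1}(y_1^2+y_2^2),\ y_1^2-y_2^2).
\]
In (f), (g) and (h), the subgroups $3.\A_6$ and $\LL_2(7)$ act irreducibly. The equation (l) is Koike's.

The group in (m) is the Hessian group. It is one of the maximal groups of \cite{YYZ24} and occurs only once in the list, so we may use any smooth cubic on which it acts. Our form, with indices modulo 3, is $Q^3f/360$, where $Q=\sum(u_i\partial_i^2+v_i\partial_{i+1}\partial_{i+2})$ and $f=\sum X_i^6-10\sum_{i<j}X_i^3X_j^3$ is Maschke's invariant sextic.

To prove Proposition \ref{PR-tame}, we go through the rows and treat their subgroups of order prime to $p$.

\subsection{Some smooth forms}
\begin{lem}\label{LM-smooth}
The following hold in every odd characteristic.
\\
{\rm (1)} Let $F_0$ involve the variable $y$ but not $x$. If $F_0$ and $F_0|_{y=0}$ are smooth, then so is $F_0+x^2y$. In particular $T_n$ is smooth.
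\\
{\rm (2)} The form $B(w)+L_1(w)y_1^2+L_2(w)y_1y_2+L_3(w)y_2^2$ is smooth if the binary form $B\cdot(L_2^2-4L_1L_3)$ has five distinct roots.
\\
{\rm (3)} Let $w$ consist of one or two variables. If all $L_i\neq0$ and $B$ is general, then $B(w)+\sum_{i=1}^3L_i(w)y_i^2+y_1y_2y_3$ is smooth.
\end{lem}
\begin{proof}
In each case we consider a singular point.
\\
(1) We have $xy=0$, and $x\neq0$ as $F_0$ is smooth. So $y=0$. The other coordinates vanish as $F_0|_{y=0}$ is smooth. Then the $y$-derivative is $x^2\neq0$.
\\
(2) If $y=0$, then $w$ is a multiple root of $B$. If $y\neq0$ and $w\neq0$, then $w$ is a common root of $B$ and $L_2^2-4L_1L_3$. If $w=0$, then $y$ is a common zero of all the quadratic forms of the pencil, and $L_2^2-4L_1L_3$ is a square.
\\
(3) We have $2L_iy_i+y_jy_l=0$ for $\{i,j,l\}=\{1,2,3\}$, so none, one or three of the $y_i$ are non-zero. In the first case $B$ is singular. In the second, $w\neq0$ because $L_i\neq0$, and $L_i(w)=B(w)=0$. In the third, $y_i^2=4L_jL_l$ and $y_1y_2y_3=-8L_1L_2L_3$, so $B+4L_1L_2L_3$ is singular at $w\neq0$. None of these happens for general $B$.
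\end{proof}

For $p\neq3$, a sum $F\oplus F'$ of smooth forms is smooth by Euler's formula. At a singular point of $K_n$ all coordinates are non-zero and $x_{i-1}^2x_i=-2x_i^2x_{i+1}$. Hence
\begin{equation}\label{eq-K}
K_3,\ K_4,\ K_5,\ K_6\ \text{ are smooth if }\ p\nmid9,\ 15,\ 33,\ 63\ \text{ respectively.}
\end{equation}

\subsection{Groups of order $2^a3^b$}\label{SS-23}
For the rows (i)--(m), it is enough by Lemma \ref{LM-good} to show that a general form of the given shape is smooth over $k$. For (i), (j) and (k) this follows from Lemma \ref{LM-smooth}. In (j), note that $S$ is smooth by (2), and that $S|_{x_1=0}$ and $(S+x_5^2x_1)|_{x_2=0}$ are $T_3$ and $T_4$ up to scaling.
\\ \\
(l) \ There is no singular point with $y=0$, by Lemma \ref{LM-smooth} (3). Let $y\neq0$. The vector $q(y)$ is non-zero and isotropic, and the image of $dq_y$ is $q(y)^\perp$. At a singular point, the $y$-derivatives therefore make $(x_1,x_2,x_3)$ a multiple of $q(y)$. The $x_0$-derivative gives $x_0=0$, and $F=0$ gives $x_1x_2x_3=0$. So the gradient of $x_1x_2x_3$ has at most one non-zero entry. But it equals $-q(y)$, a contradiction.
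\\ \\
(m) \ A singular point satisfies $v_i^2=-2u_ju_l$ and $u_i^2=u_jv_l+u_lv_j$ for $\{i,j,l\}=\{1,2,3\}$. If $u_1=0$, then $v_2=v_3=0$ and $u_2^2u_3^2=u_2u_3v_1^2=-2u_2^2u_3^2$, so all coordinates vanish. Hence the $m_i=u_ju_lv_i$ are non-zero. We have $u_i^3=m_j+m_l$ and $v_i^3=-2m_i$, so $m_i^2=-2(m_i+m_j)(m_i+m_l)$. That is,
\[
3m_i^2=-2(m_1m_2+m_2m_3+m_3m_1).
\]
Thus $m_i=\pm m$ for some $m\neq0$, and the right side is $-6m^2$ or $2m^2$. Both are impossible.

\section{Groups with an element of order $5$, $7$ or $11$}
We finish the proof of Proposition \ref{PR-tame}. The row (a) is of Fermat type. If a maximal group has order prime to $p$, we consider its reduction over $k$. Decompositions into irreducibles and dimensions of invariants are then the same as over $\CC$.

\subsection{Singular points of invariant cubics}
Over $\CC$, the singular members of the systems below were studied in \cite{HLWZ25} and \cite{Fu26}. We need an argument which is uniform in $p$.

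Let $\ell=5$ or $7$, with $\ell\neq p$. Take variables $x_i$ $(i\in\FF_\ell^\times)$, and let $g$ multiply $x_i$ by $\z_\ell^i$. Put $m_i=x_i^2x_{-2i}$. Let $M_+$ and $M_-$ be the sums of the $m_i$ over the squares and the non-squares $i$. For $\ell=5$ we add two fixed variables $w$, and put $\D_{10}=\langle g,\iota\rangle$ with $\iota:x_i\mapsto x_{-i}$. For $\ell=7$ we put $\Fr=\langle g,\tau\rangle$ with $\tau:x_i\mapsto x_{2i}$. The invariant cubics are
\begin{align}
&B(w)+L_1(w)x_1x_4+L_2(w)x_2x_3+\alpha M_++\beta M_-&&(\ell=5),\label{eq-5}\\
&ax_1x_2x_4+bx_3x_5x_6+\alpha M_++\beta M_-&&(\ell=7).\label{eq-7}
\end{align}

\begin{lem}\label{LM-fixed}
Let $\alpha\beta\neq0$. Every singular point of {\rm(\ref{eq-5})} is fixed by an involution of $\D_{10}$, and is a translate of a point with $x_1=x_4$, $x_2=x_3$. Every singular point of {\rm(\ref{eq-7})} is fixed by an element of order $3$ of $\Fr$, and there are at most $21$ of them.
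\end{lem}
\begin{proof}
By a scaling which commutes with the group, we may assume $\alpha=\beta=1$. Call the form $F$.

Let $\ell=5$. The equations $x_1\partial_1F=x_4\partial_4F$ and $x_2\partial_2F=x_3\partial_3F$ read
\[
2(m_1-m_4)+(m_2-m_3)=0,\qquad 2(m_2-m_3)-(m_1-m_4)=0.
\]
The determinant is $5$, so $m_1=m_4$ and $m_2=m_3$. If all $x_i\neq0$, then $x_2/x_3=(x_1/x_4)^2$ and $(x_1/x_4)^5=1$. A power of $g$ makes both ratios $1$. Otherwise we may assume $x_1=0$, and then $m_3=m_4=0$. If $x_4\neq0$, then $x_2=x_3=0$ and $\partial_2F=x_4^2\neq0$. So $x_4=0$. Now $\partial_1F=x_2^2$ and $\partial_4F=x_3^2$, so all $x_i$ vanish.

Let $\ell=7$. The equations $x_i\partial_iF=0$ show that the vector $(2m_i+m_{3i})_i$ is $\tau$-invariant. The linear map $(m_i)\mapsto(2m_i+m_{3i})$ commutes with $\tau$ and has determinant $63$. Hence $m_{2i}=m_i$. If some coordinate vanishes, then all $m_i$ vanish. In that case $x_j\neq0$ forces $x_{-2j}=x_{3j}=0$ and $\partial_{-2j}F=x_j^2\neq0$. So no coordinate vanishes. The matrix $\diag(x_{2i}/x_i)$ fixes all $m_i$ and $x_1x_2x_4$, and therefore lies in $\mu_3\times\langle g\rangle$. Thus the point is fixed by some $g^j\tau$. Each of these seven elements fixes three lines pointwise. On each line $F$ is a non-zero binary cubic, and it has at most one multiple root.
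\end{proof}

\begin{lem}\label{LM-det}
Let $\G$ be a group in {\rm(f)}, {\rm(g)} or {\rm(h)} with $p\nmid|\G|$, and let $F\neq0$ be an invariant cubic over $k$. For every subgroup $\D_{10}$ or $\Fr$ of $\G$, the form $F$ has the shape {\rm(\ref{eq-5})} or {\rm(\ref{eq-7})} with $\alpha\beta\neq0$.
\end{lem}
\begin{proof}
The subgroup lies in an irreducible subgroup $H=3.\A_6$ or $\LL_2(7)$, and $\dim V_3(H)=2$ (\cite{Ko25}). We have $V^*\cong\sym^2U$ for two 3-dimensional representations $U$ of $H$. The weights of $g$ on them are $(0,1,4)$ and $(0,2,3)$ for $\ell=5$, and $(1,2,4)$ and $(3,5,6)$ for $\ell=7$. Each $U$ gives an invariant cubic, the determinant of a symmetric $3\times3$ matrix. The variables which occur squared in a determinant are the off-diagonal ones. Comparing weights, we see that one determinant has $\alpha\neq0=\beta$ and the other has $\alpha=0\neq\beta$.

So if $\alpha\beta=0$, then $F$ is a determinant. In that case $\G/\mu_3$ acts faithfully on the singular locus, which is a Veronese surface. But $\A_7$, $\M_{10}$ and $\PGL_2(\FF_7)$ have no faithful projective representation of degree 3 when $p$ is prime to their order.
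\end{proof}

\subsection{The group $\PGL_2(\FF_7)$}
Let $p\neq7$, and suppose that an invariant $F\neq0$ has a singular point. The group $\LL_2(7)$ has eight subgroups $\Fr$, and each $\C_3$ lies in two of them. By Lemmas \ref{LM-fixed} and \ref{LM-det}, the stabilizer in $\LL_2(7)$ contains at least four subgroups $\C_3$. Since $\Fr$ fixes no point of $\PP^5$, the stabilizer is $\A_4$ or $\Sy_4$. The normalizer of either group in $\PGL_2(\FF_7)$ is $\Sy_4\subset\LL_2(7)$. So the orbit has 28 or 14 points, and 28 is excluded by Lemma \ref{LM-fixed}.

Each $\Sy_4$ fixes exactly one point, as $V$ splits into irreducibles of degrees $1,2,3$. The two classes of $\Sy_4$ are fused in $\PGL_2(\FF_7)$, so $F$ vanishes at the fixed points of both. Realize $V$ as $\sum z_i=0$, where $i$ runs over the Fano plane, and put $T=\sum z_iz_jz_l$, summed over its lines. The values at the two fixed points are
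\[
\begin{array}{l|cc}
&\sum z_i^3&T\\ \hline
6\text{ at a point},\ -1\text{ elsewhere}&210&14\\
4\text{ on a line},\ -3\text{ elsewhere}&84&280
\end{array}
\]
The determinant is $2^3\cdot3\cdot7^4\neq0$. Thus these two forms span $V_3(\LL_2(7))$, and no non-zero member vanishes at both points. Hence $F$ is smooth.

Let $p=7$. A subgroup of $\PGL_2(\FF_7)$ of order prime to 7 lies in $\Sy_4$, $\D_{12}$ or $\D_{16}$. The character of $V$ has the following values:
\[
\begin{array}{c|cccccc}
\text{order}&2\ (\text{inner})&2\ (\text{outer})&3&4&6&8\\ \hline
\text{trace}&2&0&0&0&0&\pm\sqrt2
\end{array}
\]
On $\Sy_4$ it is the permutation character on the edges of a tetrahedron. On $\D_{12}$ it is the permutation character on the vertices of a hexagon. Both are of Fermat type. On $\D_{16}$ it is, up to an automorphism, the character of the group generated by
\begin{equation}\label{eq-D16}
\diag(\z_8^{-2},\z_8^2,-1,1,\z_8,\z_8^{-1})\quad\text{and}\quad(12)(56).
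\end{equation}
This group fixes the first form in (j), so it is good.

\subsection{The Mathieu group $\M_{10}$}\label{SS-M10}
We use a monomial model (compare \cite{HM19}). The hexacode in $\FF_4^6$ has 45 words of weight 4, 18 words of weight 6, and no other non-zero word. Its group of monomial automorphisms is $H=3.\A_6$ (\cite{CS99}). Identifying $\FF_4^\times$ with $\mu_3$, we get the irreducible 6-dimensional representation. In particular $H$ is of Fermat type.

Let $p\geq7$. The group $\A_6$ has two classes of $\A_5$ and two classes of $\Sy_4$, and each of these subgroups fixes exactly one point of $\PP^5$. The points fixed by an $\A_5$ are the six coordinate points and the six points given by the words $w$ of weight 6. A word $c$ of weight 4 gives a point fixed by an $\Sy_4$. Put
\[
P=\sum_ix_i^3,\qquad P'=\sum_w\Big(\sum_ix_i/w_i\Big)^3,
\]
where $w$ runs over the words of weight 6 modulo scalars. Let $w'$ be a non-zero word not proportional to $w$. Each $w'-\lambda w$ has weight 4 or 6, so each $\lambda\in\FF_4^\times$ equals $w_i'/w_i$ for zero or two indices. In $k$, the sum $\sum w_i'/w_i$ is therefore $0$ if $w'$ has weight 6, and $-2\w^j$ if $w'$ has weight 4. Hence $(P,P')$ takes the values
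\[
(1,6)\ \text{ at }e_1,\qquad(6,216)\ \text{ at }w,\qquad(4,-48)\ \text{ at }c.
\]
In particular $P$ and $P'$ span $V_3(H)$.

Let $\G$ be a group in (g), and let $r\in\G\setminus H$. It exchanges the two classes of $\A_5$, and also those of $\Sy_4$. So $re_1=\kappa w$ for some $\kappa$ and $w$. In the same way $r$ exchanges the two sets of six linear forms up to scalars, so $P'\circ r=\gamma P$ for some $\gamma$. Since $r^2\in H$, we also have $\gamma P\circ r=P'$. Evaluating both at $e_1$, we get $216\kappa^3=\gamma$ and $\gamma\kappa^3=1$. Therefore the $\G$-invariant cubic is
\[
F=\gamma P+P',\qquad\gamma^2=216.
\]
We have $F(e_1)=\gamma+6$ and $F(c)=4(\gamma-12)$. Both are non-zero, because $216-6^2=180$ and $216-12^2=72$. Thus $X_F$ contains no point fixed by an $\A_5$ or an $\Sy_4$.

The group $\A_6$ has 36 subgroups $\D_{10}$, and each involution lies in four of them. So the stabilizer of a singular point contains at least nine involutions. Its order is not divisible by 9, since the Sylow subgroup $3^{1+2}$ of $H$ fixes no point. Such a subgroup is $\Sy_4$ or $\A_5$. Hence $F$ is smooth.

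Let $p=5$. A subgroup of $\M_{10}$ of order prime to 5 lies in $\A_6$, $\M_9$ or $\QD$. The first case is of Fermat type. Each of $\M_9$ and $\QD$ has only one symplectic action (\cite{Ko25}, \cite{LZ22}). So these cases occur in (m) and (l), and they are good.

\subsection{The alternating group $\A_7$}
We consider the row (f). Let $p\geq11$. The group $\A_7$ has 120 subgroups $\Fr$, and each element of cycle type $3^2$ lies in six of them. So the stabilizer of a singular point of the invariant cubic contains at least 40 such elements. The maximal subgroups $\A_6$, $\LL_2(7)$, $\Sy_5$, $\A_{4,3}$ contain $40$, $56$, $0$, $16$ of them. Proper subgroups of the first two contain fewer than 40. Hence the stabilizer contains $\A_6$ or $\LL_2(7)$. These act irreducibly, so the cubic is smooth.

Let $p=5$ or $7$. A subgroup of $\A_7$ has an orbit of odd length on the seven letters. If its order is prime to $p$, it therefore lies in $\A_6$, in $\A_{4,3}$, in $\Sy_5$ with $p=7$, or in $\LL_2(7)$ with $p=5$. The first and the last case were treated above.
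\\ \\
(i) \ $\A_{4,3}$. Involutions have trace 2. Decomposing $V$ under the normal subgroup $2^2$, we can write the smooth invariant form as
\[
C(u_1,u_2,u_3)+\sum_{i=1}^3l_i(u)v_i^2+cv_1v_2v_3,\qquad l_i\neq0.
\]
The group permutes the terms $l_iv_i^2$ transitively. The $l_i$ are independent, because $3^{1+2}$ acts irreducibly on the $u$-space. Modulo $\mu_3$, the stabilizer of the line spanned by $v_1$ is $3:\D_8$, with abelianization $2^2$. So it multiplies $v_1$ by sixth roots of unity, and it fixes $l_1^3$. Hence there is an invariant $\sum(a_il_i^3+l_iv_i^2)$ with all $a_i\neq0$. This is a sum of three smooth binary cubics, so the group is of Fermat type.
\\ \\
(ii) \ $\Sy_5$. The subgroup $\A_5$ acts as $1+5$. A smooth invariant contains the cube of the $\A_5$-invariant coordinate $y$, so $\Sy_5$ fixes $y$. The 5-dimensional summand is the space of binary quartics with the icosahedral action. In suitable eigencoordinates $z,x_1,\dots,x_4$ of an element $g$ of order 5, the classical invariants of a quartic are
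\[
I=x_1x_4+x_2x_3+3z^2,\qquad J=M_++z(4x_2x_3-2x_1x_4)-4z^3.
\]
Take $r\in\Sy_5$ of order 4 with $x_i\circ r=c_ix_{2i}$. It has trace $0$ on $V$, so $z\circ r=-z$. It fixes $I$, since the representation is real. Hence $c_1c_4=c_2c_3=1$, and the $\Sy_5$-invariant $J+J\circ r$ equals
\[
M_++\epsilon m_2+\epsilon^{-1}m_3+6z(x_2x_3-x_1x_4)
\]
for some $\epsilon$. Scaling $(x_1,\dots,x_4)$ by $(\sigma,\sigma^2,\sigma^{-2},\sigma^{-1})$ preserves $I$ and $J$, and lets us assume $\epsilon=1$. We obtain the invariant cubics
\[
F_a=M_++M_-+6z(x_2x_3-x_1x_4)+yI+ay^3.
\]
On $x_1=x_4=s+t$, $x_2=x_3=s-t$, the form $F_a$ becomes
\[
(4s^3+2s^2y+ay^3)+(2y-4s)t^2-24stz+3yz^2.
\]
The discriminant of the quadratic form in $(t,z)$ is $-24(y-6s)(y+4s)$. For $p=7$ and general $a$, this restriction is smooth by Lemma \ref{LM-smooth} (2). Then $F_a$ is smooth by Lemma \ref{LM-fixed}.

\subsection{The symmetric groups $\Sy_5$ and $\Sy_7$}\label{SS-sym}
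Let $H\subset\Sy_n$ have an orbit of odd length $m<p$. Take $c\in k\setminus\FF_p$, and put $c_i=c$ on this orbit and $c_i=1$ elsewhere. Consider the $H$-invariant form $\sum c_i^{-2}z_i^3$ on $\sum z_i=0$. A singular point would be proportional to $(\pm c_i)$. But $\sum\pm c_i\neq0$, since the coefficient of $c$ is odd and at most $m$ in absolute value. So the form is smooth.

The form $K_4$ is the Clebsch cubic surface, and the group in (b) is $(\mu_3\times\Sy_5)\times(\mu_3\wr\Sy_2)$, with the standard representation of $\Sy_5$. A subgroup of $\Sy_5$ or $\Sy_7$ of order prime to $p$ has an orbit of odd length $m<p$, unless $p=5$ and it is transitive on seven letters. This settles (b) and (e) up to that case. There the subgroup lies in $\LL_2(7)$, which occurs in (h), or in $7:6$. In eigencoordinates of a 7-cycle, $7:6$ fixes $M_++M_-=K_6$, which is smooth for $p=5$.

\subsection{The Klein cubics}\label{SS-klein}
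By (\ref{eq-K}), only (d) for $p=7$ and (c) for $p=11$ remain.

A subgroup of $\Aut(K_6)=\mu_{63}:6$ of order prime to 7 is conjugate into $\mu_9:6$. The weights $(-2)^i$ of $\mu_9$ have period 3. So this group fixes $\sum_{i\in\ZZ/6}x_i^2x_{i+4}=K_3^{\oplus2}$, which is smooth for $p=7$.

The group in (c) is $\LL_2(11)\times\mu_3^2$. A subgroup of $\LL_2(11)$ of order prime to 11 lies in $\A_5$ or $\D_{12}$. The 5-dimensional character has values $1,-1,0,1$ on elements of order $2,3,5,6$. On $\A_5$ it is induced from a character of order 3 of $\A_4$. On $\D_{12}$ it is afforded by $\diag(\w,\w^2,\w,\w^2,1)$ and the permutations $(12)(34)$ and $(13)(24)$. In both cases the product with $\mu_3^2$ is of Fermat type. This completes the proof of Proposition \ref{PR-tame}.

\section{Wild groups in characteristic $5$}
We prove Proposition \ref{PR-wild}. Let $\G\supset\mu_3$ be a complex admissible group, let $g\in\G$ have order 5, and let $N$ be the normalizer of $\langle g\rangle$ in $\G$.

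\begin{lem}\label{LM-N0}
For $p=5$, the group $\G$ is good if and only if $N$ is conjugate to a subgroup of $N_0$.
\end{lem}
\begin{proof}
The lift of $N_0$ is $N_0$, so necessity follows from Lemma \ref{LM-normalizer}. Conversely, assume $N\subset N_0$. The elements of order 4 in $N_0$ have determinant $-1$, so $\G$ contains no symplectic $\Hol$. By Theorem \ref{TM-FWZ}, $\G$ lies in a group of type (a), (b), (c), (e), (f) or (g), and $\langle g\rangle$ is a Sylow subgroup. By the Frattini argument, $N$ and $\G$ have the same image under any homomorphism which kills $g$.

The groups (a) and (c) are good by Lemma \ref{LM-good} and (\ref{eq-K}).

In (g), the list of maximal subgroups of $\M_{10}$ shows that $\G\subset3.\A_6$. In (e) and (f), a transitive $\G/\mu_3$ would contain $\A_7$, and so a symplectic $\Hol$. If it has orbits of lengths 5 and 2, then some element of $N$ exchanges the two letters. In (f) this gives a symplectic $\Hol$. In (e) this element acts on $V^g$ with even order, which does not happen in $N_0$. So $\G$ fixes a letter, and lies in $\mu_3\times\Sy_6$ or $3.\A_6$. These groups are of Fermat type.

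In (b) we have $V=(\lambda\otimes V_4)\oplus V^g$, where $V_4$ is the standard representation of $\Sy_5$ and $\lambda^3=1$. Since $N\subset N_0$, the $N$-module $\lambda^{-1}\otimes V^g$ is the sum of the trivial character and a character of order dividing 3. The same then holds for $\G$. So $V=\lambda\otimes(V_4\oplus1)\oplus\nu$ with $\nu^3=1$, and $\G$ is of Fermat type.
\end{proof}

The group $N_0$ has no element of order 10, and $(N_0\cap\SL_6)/\mu_3=\D_{10}$. This gives the necessity in Proposition \ref{PR-wild}. For the sufficiency, we show that $N$ is conjugate into $N_0$.

The element $g$ has eigenvalues $1,1,\z_5,\dots,\z_5^4$ (\cite{GL11}). A smooth invariant $F$ involves all four $m_i$, so we can scale it to the form (\ref{eq-5}) with $\alpha=\beta=1$. Its part $B$ is smooth. The group $N$ fixes each of $B$, $L_1x_1x_4+L_2x_2x_3$ and $M_++M_-$. Hence
\[
N\subset(\mu_3\times\Hol)\times\Aut(B),\qquad\Aut(B)\cong\mu_3\wr\Sy_2,
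\]
where $\Hol$ is generated by $g$ and $x_i\mapsto x_{2i}$.
\\ \\
(1) \ Let $\G=\Aut(F)$. Then $\D_{10}\subset\G$. Suppose that $N$ contains a 2-element $h=(\sigma,b)$ with $b\neq1$. Then $b$ is a reflection. If $\sigma\in\D_{10}$, then $(g,b)\in\G$ has order 10. Otherwise $\sigma$ has order 4, and $\langle g,h\rangle$ is a symplectic $\Hol$. Both are excluded. So $N$ acts on $V^g$ by two characters $\nu_1,\nu_2$ of order dividing 3.

The form $L_1x_1x_4+L_2x_2x_3$ is non-zero, since otherwise $\G\supset\Aut(B)$. Let $\lambda:N\to\mu_3$ be the first projection. The invariance of this form gives $\nu_j\lambda^2=1$, that is $\nu_j=\lambda$, for some $j$. Therefore $N$ is conjugate into $N_0$.
\\ \\
(2) \ Let $\G\subset\SL_6$. Then $N/\mu_3\subset(\Hol\times\Sy_3)\cap\A_8=\C_{15}:4$. A subgroup which contains $g$, but neither $\C_{15}$ nor $\Hol$, lies in $\D_{10}$. So $N\subset\mu_3\times\D_{10}$, which is conjugate into $N_0$. \hfill$\square$

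\section{Characteristics $2$ and $3$}\label{S-23}
We prove Theorem \ref{TM3}.

\subsection{Groups which do not lift}
For $p=2$, the Fermat cubic is a Hermitian form over $\FF_4$. So the simple group $\mathrm{PSU}_6(2)$ acts on it, necessarily symplectically. This group is larger than every group in Theorem \ref{TM-FWZ}, and its complex locus is empty.

For $p=3$, the form $T_6$ is smooth by Lemma \ref{LM-smooth}. It has a diagonal automorphism of order 32, and it is fixed by the transvection $x_6\mapsto x_6+\sqrt{-1}\,x_5$. In Theorem \ref{TM-FWZ}, the only group $\Aut(X_F)$ with an element of order 32 is $\C_{32}$. So the group of $T_6$ acts on no smooth complex cubic fourfold. The transvection is symplectic, has 36 independent invariant cubics, and has a centralizer of dimension 26. By (\ref{eq-dim}), $\dim\MM_k(\C_3)\geq10$, whereas $\dim\MM_\CC(\C_3)=8$.

\subsection{Groups of odd order for $p=2$}
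In every characteristic, groups of order prime to $p$ lift uniquely with their invariants, and Lemma \ref{LM-good} holds for them. So for Theorem \ref{TM3} (2) we only have to find smooth reductions.

The forms (a)--(e) are smooth for $p=2$. A subgroup of odd order in (f), (g) or (h) lies in $3.\A_6$, which is of Fermat type, or in $\mu_3\times\Fr$, which occurs in (d). In (i)--(m), a Sylow 3-subgroup is of Fermat type. For the sums involving $T_3$ this is seen from the Hesse normal form. In (m) it is monomial with entries in $\mu_3$. In the other cases it is elementary abelian.

\subsection{Groups of order prime to $3$ for $p=3$}
The cubics fixed by $\C_{11}$ are $cy^3+\sum_{i\in\ZZ/5}a_ix_i^2x_{i+1}$. They are singular if a coefficient vanishes, and otherwise they are equivalent to $K_5\oplus T_1$. For $p=3$ this form is singular at $(1,\dots,1)$. So groups of order divisible by 11 are lost. From now on we consider subgroups of order prime to 33.

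On $\sum z_i=0$, the form $\frac13\sum z_i^3$ is the elementary symmetric function $e_3$. At a singular point modulo 3, all $z_i^2$ are equal. So the point is $(1,1,1,1,1,-1,-1)$ up to order, where $e_3=-5\neq0$. This settles (e). By the Schur--Zassenhaus theorem, subgroups in (a), (b) and (d) are conjugate into $\Sy_6$, $\Sy_5\times\Sy_2$ and $\D_{14}$, which occur in (e). Subgroups in (c) are of Fermat type by section \ref{SS-klein}.

The proofs for $T_6$, for (k), and for the first two forms in (j) remain valid. A Sylow 2-subgroup for the third form in (j) fixes
\[
S+x_5^2x_1+x_6^3+x_6x_4^2.
\]
At a singular point we have $x_4=0$, and then $x_1^2+x_2^2=x_2x_3=x_1x_2+x_3^2=0$. So $x_1=x_2=x_3=0$, and then $x_5=x_6=0$. Hence the form is smooth.

For the other forms in (i), a Sylow 2-subgroup is conjugate to a group fixing $T_m\oplus T_n$ with $(m,n)=(3,3)$, $(4,2)$ or $(5,1)$. It fixes or exchanges the two variables which occur cubed. We replace the sum of the two cubes by a general symmetric binary cubic. The result is invariant, and it is smooth by repeated use of Lemma \ref{LM-smooth} (1).

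In (h), the subgroups lie in $\D_{14}$ or in the group (\ref{eq-D16}), and these occur in (e) and (j). In (f), (g), (l) and (m), they lie in $3.\A_6$ or in a symplectic $\C_7$, $\Hol$, $\mathrm Q_8$ or $\QD$. Each of the last four groups has only one symplectic action (\cite{Ko25}, \cite{LZ22}). So the first two occur in (e), and the last two occur for the first form in (j). \hfill$\square$

\end{document}
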